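# Chiral transitions of arbitrary order between a hadron gas and the holographic QCD plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how smoothly a hadron gas with a Hagedorn spectrum and a fixed excluded volume $v$ can be joined to the plasma phase of holographic QCD in the Veneziano limit. Numerical fits have reached a third order transition. We prove that every finite order can be reached. For large enough $v$ there is a positive mass spectrum, with prescribed light states and Hagedorn asymptotics, for which the two phases exchange dominance at a single temperature in a transition of order $n$. We also prove that no spectrum gives a transition of infinite order. When the excluded volume is common to all species, the highest possible order grows linearly with $v$. The only inputs from holography are analyticity, monotonicity and convexity properties of the plasma pressure.

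## 1 Introduction

In this paper we determine which orders of phase transition are possible when a gas of finite size hadrons is joined to a given plasma equation of state.

The question arises in V-QCD, the holographic model of QCD with $N_c,N_f\to\infty$ at fixed $x_f=N_f/N_c$ [2,3]. Its plasma is described by a classical black hole. The pressure of its confined phase is a string loop effect, but it is of the same order $N_c^2$, because there are $N_f^2$ mesons at each mass level.

Alho, Järvinen, Kajantie, Kiritsis and Tuominen [1] modelled this pressure by Goldstone bosons and massive mesons with the spectrum $\rho\propto m^ae^{bm}$. With pointlike mesons they could match the pressure and its first derivative. With an excluded volume they could also match the second derivative, numerically, at $x_f=1,\,2,\,2.5$. They left open whether one can go beyond this third order transition.

We find the following.

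1. In the excluded volume model of [1], every finite order occurs once the hadron volume $v$ is large enough. The light states and the Hagedorn tail can be prescribed, and one only adds states of positive weight. The hadron gas has the larger pressure at all $T<T_c$, and the plasma has it above $T_c$.

2. The same holds for the standard prescription [4], in which all species exclude one another. There the highest possible order is bounded above and below by constant multiples of $v$.

3. In both models the order is bounded at fixed $v$, uniformly over all spectra. A transition of infinite order is therefore impossible, even at the Hagedorn temperature.

High order transitions are known in other settings. The closest work is that of Gorenstein, Gaździcki and Greiner [5], extended in [6], who obtain any order in a gas of quark-gluon bags. There the bag volumes are unbounded, their mean diverges at a continuous transition, and the plasma pressure is generated by the bag spectrum itself. Here the hadrons have one finite volume and the plasma is given independently. We borrow from the bag model the idea of counting heavy hadrons as droplets of plasma.

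Unitary matrix models give a third order transition in the Veneziano limit [7], and fourth and fifth order transitions for special potentials [8]. Ref. [9] obtains a crossover by inserting a switching function between the two pressures. More recently, excluded volume gases have been compared numerically with flavoured V-QCD [10,11], and an open string gas with a common excluded volume has been fitted to lattice data through the crossover [12]. These comparisons use specific spectra and do not determine the attainable order.

Section 2 defines the two pressures. Section 3 states the results and reduces exact matching to approximate matching. Sections 4 and 5 construct the spectra, and Section 6 derives the upper limits.

## 2 The pressure of the two phases

We work at zero chemical potential, use units $\Lambda=1$, write $\beta=1/T$, and divide all pressures by $N_c^2$. The letters $c,C$ denote positive constants which may change from line to line.

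### 2.1 The plasma

As in [1], the Goldstone bosons are pointlike and contribute $p_{\rm gb}=x_f^2\pi^2T^4/90$. What the massive hadrons have to match is

$$\phi(\beta)=\beta\,(p_q-p_{\rm gb}), \tag{1}$$

where $p_q$ is the plasma pressure. Let $T_*=1/\beta_*$ be the temperature at which $p_q=p_{\rm gb}$, and let $T_H=1/\beta_H>T_*$ be the Hagedorn temperature. We assume:

* $\phi$ is real analytic near $[\beta_H,\beta_*]$, with $\phi'<0$ and $\phi''>0$ there;
* $\phi<0$ on the part of the plasma branch with $\beta>\beta_*$.

The inequalities follow if the plasma has $\epsilon_q>3p_q$ and $0<c_s^2\le1/3$. The first of these makes $p_q/T^4$ increasing, which fixes the sign of $\phi$. For $T\geq T_*$ it also gives $-\phi'=\epsilon_q-3p_{\rm gb}>0$. The second gives

$$T^{-2}\phi''=\frac{\epsilon_q+p_q}{Tc_s^2}-\frac{12p_{\rm gb}}{T}>0 .$$

We take these properties of the black hole branch as input. For the potentials of [1], $T_*=0.542,\ 0.125,\ 0.0179$ at $x_f=1,\ 2,\ 2.5$.

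### 2.2 The hadron gas

In the Boltzmann approximation, also used in [1], a pointlike state of mass $m$ has number density

$$n_0(\beta,m)=\int\frac{d^3k}{(2\pi)^3}\,e^{-\beta E}=\beta^{-3}g(\beta m),\qquad g(z)=\frac{z^2K_2(z)}{2\pi^2}, \tag{2}$$

where $E=\sqrt{\mathbf k^2+m^2}$. Its mean energy is $3T+mK_1/K_2\le m+3T$.

A *spectrum* is any non-negative measure $d\rho(m)$, counting massive states divided by $N_c^2$. Put $\Phi=\beta(p_h-p_{\rm gb})$, where $p_h$ is the hadronic pressure. We consider two prescriptions.

**Model A** is that of [1], with $v=T_0^{-3}$ in their notation. Each species excludes itself:

$$\Phi=\int d\rho(m)\,\Phi_m,\qquad \Phi_m(\beta)=\frac1v\,W\big(v\,n_0(\beta,m)\big). \tag{3}$$

Here $W$ is the Lambert function, $We^W=x$.

**Model B** is the common excluded volume of [4,12]. A finite Veneziano limit requires an eigenvolume $v/N_c^2$, and then

$$\Phi\,e^{v\Phi}=Z(\beta)\equiv\int d\rho(m)\,n_0(\beta,m). \tag{4}$$

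Both reduce to the pointlike gas at $v=0$. As in [1], the hadronic branch is not continued above $T_H$.

## 3 Joining the hadron gas to the plasma

### 3.1 Possible orders

Fix $T_c=1/\beta_c$ with $T_*<T_c\le T_H$. Derivatives of $\Phi$ at $\beta_c$ are understood as limits from the cold side. We say that the pressures *match to order $n$* if

$$\Phi^{(j)}(\beta_c)=\phi^{(j)}(\beta_c),\qquad j=0,\dots,n-1. \tag{5}$$

We speak of a *transition of order $n$* if, in addition, the $n$th derivatives differ and

$$\Phi>\phi\ \text{ for }\beta>\beta_c,\qquad \Phi<\phi\ \text{ for }\beta_H\le\beta<\beta_c. \tag{6}$$

Condition (6) says that the stable phase changes at $T_c$ and nowhere else. If $T_c<T_H$, both pressures are smooth at $T_c$, so (6) forces $n$ to be odd. An even order requires $T_c=T_H$.

Let $\rho_{\rm ref}$ be a reference spectrum with $\int d\rho_{\rm ref}\,n_0(\beta_H,m)<\infty$. We distinguish two cases:

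* **(i)** $T_c<T_H$ and $n$ is odd.
* **(ii)** $T_c=T_H$, $n\ge1$ is arbitrary, and $\int d\rho_{\rm ref}\,(1+m)^nn_0(\beta_c,m)<\infty$.

For example, $\rho_{\rm ref}$ may consist of the holographically computed mesons and a tail $\propto m^ae^{\beta_Hm}$. Case (i) then needs $a<-5/2$, and case (ii) needs $a<-n-5/2$. The exponents fitted in [1] lie between $-9.7$ and $-8$.

**Theorem 1.** *In either model and either case there is a $v_n$ with the following property. For every $v\ge v_n$ there is a bounded function $\delta\rho(m)\ge0$ such that $d\rho=d\rho_{\rm ref}+\delta\rho\,dm$ gives a transition of order $n$ at $T_c$. The function $\delta\rho$ vanishes for $m<c\log v$ in model A and for $m<cv$ in model B.*

Thus the light states are untouched. Since $\delta\rho$ is bounded, the Hagedorn asymptotics are also unchanged.

**Theorem 2.** *In model B and case (i) one can take $v_n=Cn$, with $C$ independent of $n$.*

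**Theorem 3.** *For any $v\ge0$ and any spectrum, matching to order $n$ at $T_c$ requires*

$$n\le C(2+v)^\gamma\quad\text{(model A)},\qquad n\le C(1+v)\quad\text{(model B)}. \tag{7}$$

*The constants $C,\gamma$ depend only on the plasma and on $T_c$.*

### 3.2 From approximate to exact matching

Let $J$ be a compact interval containing $\beta_c$, and let $D\ge1$ bound $|\beta-\beta_c|$ on it. Put $J_0=J\cap[\beta_c-\delta,\beta_c+\delta]$ with $0<\delta\le1/2$. In case (i) we take $\delta<\beta_c-\beta_H$. Define

$$\|f\|=\sup_J|f|+\sum_{j=0}^n\frac1{j!}\sup_{J_0}|f^{(j)}|. \tag{8}$$

This norm is submultiplicative. If $|f|\le A$ on $J$, and $f$ is analytic and bounded by $A$ in a fixed complex neighbourhood of $J_0$, Cauchy's estimates give $\|f\|\le C^nA$. For a real polynomial $q=\sum_{j<n}q_j(\beta-\beta_c)^j$ we write $|q|_1=\sum|q_j|$.

**Lemma 1.** *Let $\eta>0$ and*

$$\Delta_q=\eta(\beta-\beta_c)^n+q+E_0+E[q], \tag{9}$$

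*where $E[q]$ is linear in $q$. Suppose that*

$$\|E_0\|\le\zeta\eta,\qquad \|E[q]\|\le\zeta|q|_1,\qquad \zeta\le\tfrac18(\delta/D)^n. \tag{10}$$

*Then there is a $q$ with $|q|_1\le2\zeta\eta$ for which*

$$\big|\Delta_q-\eta(\beta-\beta_c)^n\big|\le\tfrac12\,\eta\,|\beta-\beta_c|^n\quad\text{on }J. \tag{11}$$

*Proof.* Let $\Pi f$ be the Taylor polynomial of $f$ of degree $n-1$ at $\beta_c$, so that $|\Pi f|_1\le\|f\|$. The map $q\mapsto-\Pi E_0-\Pi E[q]$ is a contraction. Its fixed point has $|q|_1\le2\zeta\eta$, and hence $\|E_0+E[q]\|\le2\zeta\eta$.

The remainder $R=q+E_0+E[q]$ vanishes to order $n$ at $\beta_c$, and $q^{(n)}=0$. On $J_0$, Taylor's theorem gives $|R|\le2\zeta\eta|\beta-\beta_c|^n$. On the rest of $J$ we have $|\beta-\beta_c|\geq\delta$ and $|R|\le4\zeta\eta D^n\le\eta\delta^n/2$. ∎

By (11), $\Delta_q$ has a zero of order exactly $n$ at $\beta_c$ and has the sign of $(\beta-\beta_c)^n$ throughout $J$. These are the conditions (5) and (6).

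## 4 Transitions of any order with excluded volume corrections

We now prove Theorem 1 for model A. In this section $n$ is fixed, $J=[\beta_H,\beta_*]$ and $L=\log v\to\infty$.

The mechanism is that a species of mass $L\lambda$ is dilute for $\beta\lambda>1$ and close packed for $\beta\lambda<1$. Its contribution to $\Phi$ becomes proportional to $(1-\beta\lambda)_+$, where $x_+=\max(x,0)$. Positive combinations of these functions build up any positive, decreasing, convex function.

We use two properties of $W$. First,

$$W(e^t)=t_++O\big(\log(2+|t|)\big). \tag{12}$$

Second, $y=W/(1+W)$ obeys $\partial_tW(e^t)=y$ and $\partial_ty=y(1-y)^2$. Every derivative of $W(e^t)$ is therefore a polynomial in $y$ without constant term, and

$$|\partial_t^jW(e^t)|\le C_j\min\big(1,W(e^t)\big),\qquad j\ge1. \tag{13}$$

**The reference spectrum drops out.** The $j$th $\beta$-derivative of $\log n_0$ is $O((1+m)^j)$. With (13) this gives $|\Phi_m^{(j)}|\le C_j(1+m)^j\Phi_m$. Moreover $\Phi_m$ decreases with $\beta$, is at most $n_0$, and tends to zero as $v\to\infty$. By dominated convergence, in both cases (i) and (ii), the contribution of $\rho_{\rm ref}$ obeys $\|\Phi_{\rm ref}\|\to0$.

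**The added states.** For a smooth function $w$ with compact support in $(0,\infty)$, take

$$\delta\rho(m)=\frac v{L^2}\,w\Big(\frac mL\Big). \tag{14}$$

With $x=\beta m/L$, its contribution to (3) is

$$\Phi[w](\beta)=\int\frac{dx}\beta\,w\Big(\frac x\beta\Big)\,G(x,\beta),\qquad G=\frac1L\,W\big(v\beta^{-3}g(Lx)\big). \tag{15}$$

The variable $x$ stays in a compact subset of $(0,\infty)$, on which $\log g(Lx)=-Lx+O(\log L)$. By (12), $G=(1-x)_++O(\log L/L)$. By (13), all $\beta$-derivatives of $G$ at fixed $x$ are $O(1/L)$. We can thus differentiate (15) under the integral and take the limit, obtaining

$$\Big\|\Phi[w]-\int d\lambda\,w(\lambda)(1-\beta\lambda)_+\Big\|\to0. \tag{16}$$

The limiting transform is easily inverted. Suppose $\psi$ is smooth, vanishes for large $\beta$, and $\psi''$ has compact support in $(0,\infty)$. Then $w_\psi(\lambda)=\lambda^{-3}\psi''(1/\lambda)$ gives

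$$\int d\lambda\,w_\psi(\lambda)(1-\beta\lambda)_+=\int_\beta^\infty d\beta_1\,(\beta_1-\beta)\,\psi''(\beta_1)=\psi(\beta). \tag{17}$$

**Matching.** Choose $\eta>0$ so small that $\psi=\phi+\eta(\beta-\beta_c)^n$ has $\psi'<0$ and $\psi''>0$ on $J$. Note that $\psi(\beta_*)>0$.

Extend $\psi$ to a convex function of the kind allowed in (17). To do so, continue $\psi''\ge0$ smoothly with compact support, giving its part beyond $\beta_*$ the integral $-\psi'(\beta_*)$ and the first moment $\psi(\beta_*)$ about $\beta_*$. This is possible because both numbers are positive.

Let $\chi$ be a smooth cutoff, equal to one near $J$ and supported where $\psi''>0$. Use $w=w_{\psi+\chi q}$ in (14). On $J$ the difference $\Phi-\phi$ then has the form (9), with

$$E_0=\Phi_{\rm ref}+\Phi[w_\psi]-\psi,\qquad E[q]=\Phi[w_{\chi q}]-q. \tag{18}$$

The space of polynomials $q$ is finite dimensional, so (16) and (17) give (10) with $\zeta\to0$. Lemma 1 applies for all large $v$.

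The resulting $q$ tends to zero, so $(\psi+\chi q)''\ge0$ and hence $\delta\rho\ge0$. Finally, for $\beta>\beta_*$ we have $\Phi>0>\phi$. This proves Theorem 1 for model A.

## 5 Transitions of order proportional to a common excluded volume

We turn to model B and keep track of the dependence on $n$. In this section $c,C$ are independent of both $n$ and $v$. Since $xe^{vx}$ has positive derivative for $x\ge0$, it suffices for $\beta\le\beta_*$ to compare $Z$ with

$$F(\beta)=\phi\,e^{v\phi}. \tag{19}$$

Fix $\beta_2\in(\beta_c,\beta_*)$, put $J=[\beta_H,\beta_2]$, and take $\delta<\beta_2-\beta_c$. Choose compact intervals $I,I'$ with $J\subset\operatorname{int}I$ and $I\subset\operatorname{int}I'$, such that $\phi$ is analytic near $I'$ and $\phi>0$, $\phi'<0$, $\phi''>0$ on $I'$.

### 5.1 Removing the Bessel function

Consider a tower of states with density $m/\sqrt{m^2-M^2}$ for $m>M$. Treating $\sqrt{m^2-M^2}$ as a fourth momentum component, we find

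$$\tilde n(\beta,M)\equiv\int_M^\infty\frac{m\,dm}{\sqrt{m^2-M^2}}\,n_0(\beta,m)=\frac{\beta^2M^2+3\beta M+3}{4\pi\beta^4}\,e^{-\beta M}. \tag{20}$$

Direct differentiation gives

$$4\pi\,(M^{-1}\partial_M)^2\,\tilde n=e^{-\beta M}. \tag{21}$$

A superposition of towers with weight $\tau(M)\ge0$ is a positive spectrum. It is bounded if $\tau$ is bounded and has compact support.

### 5.2 Plasma droplets

Let $u(\beta)=-\phi'(\beta)$, let $B(u)$ be the inverse function, and define the entropy $s(u)=\phi(B(u))+uB(u)$. It is analytic, with $s'=B$ and $s''=-1/\phi''<0$. Set

$$\sigma(M)=v^{-1/2}e^{v\,s(M/v)},\qquad Y(\beta)=\int_{v\,u(I')}dM\,\sigma(M)\,e^{-\beta M}. \tag{22}$$

The saddle point is at $M=v\,u(\beta)$, and

$$Y=e^{v\phi}\big[\sqrt{2\pi\phi''}+O(1/v)\big] \tag{23}$$

uniformly in a complex neighbourhood of $I$. For complex $\beta$ one shifts the contour to the horizontal line through the saddle. The real part of the exponent is strictly concave on this line, and the short end pieces are exponentially smaller.

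Hence $f=F/Y$ is analytic and bounded in this neighbourhood, uniformly for large $v$. On $I$ it is real and obeys $f\ge4f_0$ for some constant $f_0>0$.

Choose two filled ellipses in the neighbourhood with foci at the ends of $I$. Call the smaller one $\Omega$, and write $\|\cdot\|_\Omega$ for the supremum on it. Let $d=\lfloor\kappa v\rfloor$, with a small constant $\kappa$ fixed below.

We use Bernstein's theorem [13]: a function analytic and bounded by $A$ in the ellipse with parameter $\varrho>1$ has Chebyshev coefficients at most $2A\varrho^{-k}$. Applied on the larger ellipse, it gives a real polynomial $Q_0$ of degree at most $d$ with

$$\|Q_0-f\|_\Omega\le Ce^{-cd}. \tag{24}$$

For a real polynomial $Q$ of degree at most $d$, define the weight

$$\tau_Q=4\pi\,(\partial_MM^{-1})^2\,Q(\partial_M)\,\sigma\quad\text{for }M\in v\,u(I), \tag{25}$$

and $\tau_Q=0$ elsewhere. Its contribution to $Z$ is $Z_Q=\int dM\,\tau_Q\,\tilde n$.

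**Lemma 2.** *If $\kappa$ is small enough, then for large $v$*

$$\tau_Q=\frac{4\pi\sigma}{M^2}\Big[B^2Q(B)+O(v^{-1/2})\|Q\|_\Omega\Big],\qquad B=B(M/v), \tag{26}$$

*on $v\,u(I)$. Moreover, in a fixed complex neighbourhood $U\subset\Omega$ of $J$,*

$$|Z_Q/Y-Q|\le e^{-cv}\|Q\|_\Omega. \tag{27}$$

*Proof.* Fix $M$, and hence $B$. For any polynomial $P$ of degree at most $d+2$,

$$\frac{P(\partial_M)\sigma}\sigma=\sum_k\frac{P^{(k)}(B)}{k!}\,\mu_k,\qquad \mu_k=\partial_t^k\Big[e^{-Bt}\,\frac{\sigma(M+t)}{\sigma(M)}\Big]_{t=0}.$$

Since $s'=B$, the bracket is bounded by $e^{C|t|^2/v}$ for complex $|t|\le cv$. For small $\kappa$ we can use Cauchy's estimate on the circle $|t|=\sqrt{kv}$. It gives

$$|\mu_k|\le k!\,e^{Ck}(kv)^{-k/2}\le(Ck/v)^{k/2}.$$

Also $|P^{(k)}(B)|/k!\le C^k\|P\|_\Omega$, because $\Omega$ contains a disc of fixed radius about every point of $I$.

The terms with $k\ge1$ thus sum to at most $\|P\|_\Omega\sum_{k=1}^{d+2}(Ck/v)^{k/2}$. Choose $\kappa$ so that $Ck/v\le1/4$ in this range. Each term is then at most $2^{1-k}(Ck/v)^{1/2}$, and

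$$P(\partial_M)\sigma=\sigma\big[P(B)+O(v^{-1/2})\|P\|_\Omega\big]. \tag{28}$$

Now $(\partial_MM^{-1})^2=M^{-2}\partial_M^2-3M^{-3}\partial_M+3M^{-4}$ and $M\ge cv$. Applying (28) to $P=\beta^2Q,\ \beta Q,\ Q$ gives (26).

For (27), integrate by parts and use (21):

$$Z_Q=Q(\beta)\int_{v\,u(I)}dM\,\sigma\,e^{-\beta M}+\text{boundary terms}.$$

The coefficients of $Q$ are at most $C^d\|Q\|_\Omega$, and (28) gives $|\sigma^{(j)}|\le C^{j+1}\sigma$ for $j\le d+2$. Including the difference between the integration ranges here and in (22), we get

$$|Z_Q-QY|\le C^dv^C\|Q\|_\Omega\,\exp\Big(v\max_u\,[\,s(u)-u\operatorname{Re}\beta\,]\Big),$$

where the maximum is over $u(I')\setminus\operatorname{int}u(I)$.

For $\beta\in J$, the strictly concave function $s(u)-\beta u$ takes its maximum $\phi(\beta)$ in the interior of $u(I)$. By continuity, the maximum in the last display is at most $\operatorname{Re}\phi(\beta)-c_1$ on a neighbourhood $U$ of $J$. Both $U$ and $c_1>0$ are independent of $\kappa$. Decrease $\kappa$ until $C^d\le e^{c_1v/2}$, and divide by (23). ∎

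### 5.3 The complete spectrum

One more band of states keeps the hadron gas dominant on $[\beta_2,\beta_*]$. Let $\ell(\beta)=\alpha-u_1\beta$ be the chord of $\phi$ through $\beta_2$ and $\beta_*$, so that $u_1>0$. Add the constant density $e^{v\alpha}$ on $vu_1\le m\le vu_1+1$. Its contribution $Z_1$ lies between constant multiples of $v^{3/2}e^{v\ell}$ for real $\beta$, and $|Z_1(\beta)|\le Z_1(\operatorname{Re}\beta)$.

By strict convexity, $\ell\ge\phi$ on $[\beta_2,\beta_*]$, while $\ell\le\phi-c$ on $[\beta_H,\beta_c+\delta]$. For large $v$ it follows that:

* $Z_1>F$ on $[\beta_2,\beta_*]$;
* $|Z_1/Y|\le e^{-cv}$ on $[\beta_H,\beta_c+\delta]$ and in a complex neighbourhood of $J_0$.

Let $D\ge1$ bound $|\beta-\beta_c|$ on $\Omega$. For $n\le d$ take

$$\eta=f_0D^{-n},\qquad Q=Q_1+q,\qquad Q_1=Q_0+\eta(\beta-\beta_c)^n. \tag{29}$$

If $|q|_1\le\eta$, then $\|Q-Q_0\|_\Omega\le2f_0$. With (24), this gives $Q\ge f_0$ on $I$ and $\|Q\|_\Omega\le C$. By (26), $\tau_Q>0$ on its support once $v$ exceeds a constant independent of $n$.

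The total spectrum has $Z=Z_{\rm ref}+Z_Q+Z_1$. Let $\theta$ be the indicator function of $\beta\le\beta_c+\delta$, and put

$$\Delta_q=\big(Z_{\rm ref}+Z_Q+\theta Z_1-F\big)/Y. \tag{30}$$

This has the form (9), with

$$E[q]=\frac{Z_q}Y-q,\qquad E_0=(Q_0-f)+\Big(\frac{Z_{Q_1}}Y-Q_1\Big)+\frac{\theta Z_1+Z_{\rm ref}}Y. \tag{31}$$

Since $\phi>0$ on $J$, we have $|1/Y|\le e^{-cv}$ in a complex neighbourhood of $J$. Combining this with (24), (27) and the bound on $Z_1/Y$, the first two inequalities in (10) hold with

$$\zeta=C^n\,e^{-cv}\,\big(1+\|Z_{\rm ref}\|\big). \tag{32}$$

In case (i), $Z_{\rm ref}$ is analytic and bounded for $\operatorname{Re}\beta>\beta_H$, so $\|Z_{\rm ref}\|\le C^n$. The last inequality in (10), and also $n\le d$, then hold whenever $v\ge Cn$. In case (ii), $\|Z_{\rm ref}\|$ is finite and independent of $v$, so they hold for all large $v$.

Lemma 1 now supplies a $q$ with $|q|_1\le\eta$, so the spectrum is positive. The sign conditions follow range by range:

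* For $\beta_H\le\beta\le\beta_c+\delta$ we have $Z-F=Y\Delta_q$. This gives the zero of order $n$ and the correct signs.
* For $\beta_c+\delta<\beta\le\beta_2$ we have $Z-F\ge Y\Delta_q>0$.
* For $\beta_2\le\beta\le\beta_*$ we have $Z\ge Z_1>F$.
* For $\beta>\beta_*$ we have $\Phi>0>\phi$.

This proves Theorem 1 for model B, and Theorem 2.

Heavy states are not an artefact of this construction. For any spectrum, matching to third order fixes the mean and the variance of the energy of one massive hadron at $T_c$:

$$\langle E\rangle=-(\log F)'=u\Big(v+\frac1\phi\Big),\qquad \operatorname{Var}E=(\log F)''=\phi''\Big(v+\frac1\phi\Big)-\frac{u^2}{\phi^2}. \tag{33}$$

At large $v$ a typical hadron must therefore carry the energy of a plasma droplet of volume $v$.

## 6 Upper limit on the order

It remains to prove Theorem 3. The hadronic $\Phi$ is positive, whereas $\phi$ changes sign at $\beta_*$. Matching too many derivatives would force the two functions to stay close beyond that point.

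Fix $\beta'$ slightly above $\beta_*$, so that $\phi(\beta')<0$. Choose $r_0\le\beta'-\beta_c$ so that $\phi$ is analytic and bounded within distance $2r_0$ of $[\beta_c,\beta']$. Put $k=n-1$; we may assume $k\ge1$.

**Lemma 3.** *Let $0<r\le r_0/10$. Suppose $X$ is analytic with $|X|\le A$ in the rectangle $\beta_c<\operatorname{Re}\beta<\beta'+5r$, $|\operatorname{Im}\beta|<4r$. Suppose also that $|X|\le2^{-k}A$ on the disc $|\beta-\beta_c-4r|\le r$. Then*

$$k\le2^{(\beta'-\beta_c)/r}\,\log_2\frac A{|X(\beta')|}. \tag{34}$$

*Proof.* Hadamard's three circles theorem with radii $r,2r,4r$ gives $|X|\le2^{-k/2}A$ on the concentric disc of radius $2r$. That disc contains the original disc shifted to the right by $r$. Repeat the argument. Each step halves the exponent, and at most $(\beta'-\beta_c)/r$ steps are needed to reach $\beta'$. ∎

### 6.1 Common excluded volume

By (2) and (4), $Z$ is the Laplace transform of a positive measure. Monotone convergence and (5) give

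$$|Z(\beta)|\le F(\beta_c),\qquad |Z^{(k)}(\beta)|\le|F^{(k)}(\beta_c)|\qquad(\operatorname{Re}\beta>\beta_c).$$

Within distance $2r_0$ of $[\beta_c,\beta']$ we have $|F|\le A_0=Ce^{Cv}$. Hence $|F^{(k)}|\le k!\,A_0r_0^{-k}$ for $|\beta-\beta_c|\le r_0$. Taylor's theorem then gives

$$|Z-F|\le2A_0\big(|\beta-\beta_c|/r_0\big)^k$$

on the right half of this disc.

Apply Lemma 3 with $X=Z-F$, $A=2A_0$ and $r=r_0/10$. Since $Z(\beta')\ge0>F(\beta')$, we have $|X(\beta')|\ge|F(\beta')|\ge ce^{-Cv}$. Thus $k\le C(1+v)$. This includes the pointlike gas, $v=0$.

### 6.2 Species by species exclusion

For model A let $v>0$, $L=\log(2+v)$, and $h=c/L$ with $c$ small.

**Analyticity.** Consider the strip $\operatorname{Re}\beta\ge\beta_c/2$, $|\operatorname{Im}\beta|\le h$. For $m\ge CL$ we have $|vn_0|\le1/(2e)$ there. For $m\le CL$ the bound on the mean energy gives

$$\Big|\frac{n_0(\beta,m)}{n_0(\operatorname{Re}\beta,m)}-1\Big|\le h\Big(m+\frac6{\beta_c}\Big)\le1,$$

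so that $\operatorname{Re}n_0\ge0$.

On the set $\{|x|\le1/(2e)\}\cup\{\operatorname{Re}x\ge0\}$ the function $W$ is analytic and $|W(x)|\le CW(|x|)$. Indeed, the ratio of the two sides is continuous and has finite limits at $0$ and $\infty$. Therefore $\Phi_m$ is analytic in the strip, and

$$|\Phi_m(\beta)|\le C\,\Phi_m(\operatorname{Re}\beta). \tag{35}$$

In particular, $\Phi$ is analytic and bounded by $C\phi(\beta_c)$ in the part of the strip with $\operatorname{Re}\beta>\beta_c$.

To bound $\Phi^{(k)}$, call a state *heavy* if $e\,2^k\,v\,n_0(\beta_c,m)\le1/3$, and *light* otherwise.

**Light states** have $m\le C(k+L)$. On the real axis $|\partial_\beta\log\Phi_m|\le m+3/\beta$. With (35) this gives $|\Phi_m|\le C^k\Phi_m(\beta_c)$ for $|\beta-\beta_c|\le h$. Hence

$$|\Phi_m^{(k)}(\beta)|\le k!\,(C/h)^k\,\Phi_m(\beta_c),\qquad|\beta-\beta_c|\le h/2. \tag{36}$$

**Heavy states** are treated with the series $W(x)=\sum_{j\ge1}(-j)^{j-1}x^j/j!$, whose coefficients are at most $e^{j-1}$ in modulus. Put $N_k=(-\partial_\beta)^kn_0$. The inequality $(E_1+\dots+E_j)^k\le j^{k-1}\sum_iE_i^k$ gives

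$$|\partial_\beta^k\,n_0^{\,j}|\le j^kN_k\,n_0^{\,j-1},$$

with the right side evaluated at $\operatorname{Re}\beta$. Using $j^k\le2^{k(j-1)}$ and summing over $j\ge2$, we obtain

$$\big|(-1)^k\Phi_m^{(k)}(\beta)-N_k(\beta)\big|\le\tfrac12N_k(\operatorname{Re}\beta),\qquad\operatorname{Re}\beta\ge\beta_c.$$

So $(-1)^k\Phi_m^{(k)}$ is positive for real $\beta\ge\beta_c$, and

$$|\Phi_m^{(k)}(\beta)|\le3\,(-1)^k\Phi_m^{(k)}(\beta_c),\qquad\operatorname{Re}\beta\ge\beta_c. \tag{37}$$

**The sum over states.** By (36), the light states contribute at most $k!\,(C/h)^k\phi(\beta_c)$ to $|\Phi^{(k)}|$. Letting $\beta\downarrow\beta_c$, Fatou's lemma and (5) then give

$$\int_{\rm heavy}d\rho\,(-1)^k\Phi_m^{(k)}(\beta_c)\le|\phi^{(k)}(\beta_c)|+k!\,(C/h)^k\phi(\beta_c).$$

With (36), (37) and Cauchy's estimate for $\phi$, both $|\Phi^{(k)}|$ and $|\phi^{(k)}|$ are at most $k!\,(C/h)^k$ on the right half of the disc $|\beta-\beta_c|\le h/2$. Taylor's theorem gives

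$$|\Phi-\phi|\le2\big(C|\beta-\beta_c|/h\big)^k$$

there.

Apply Lemma 3 with $X=\Phi-\phi$, with $A$ a constant, and with $r$ a small fixed multiple of $h$. Since $|X(\beta')|\ge|\phi(\beta')|$, we find $k\le C\,2^{C/h}=C(2+v)^\gamma$. This completes the proof of Theorem 3.

## 7 Conclusions

We have shown that third order is not a limit of the construction in [1]. With a sufficiently large excluded volume, a positive hadron spectrum can be joined to the holographic plasma by a transition of any finite order, with the correct phase stable on each side. Odd orders occur below the Hagedorn temperature, and all orders occur at it. At fixed volume the order is bounded for every spectrum, so neither an essential singularity nor a completely smooth junction is possible.

For a common excluded volume, Theorems 2 and 3 give the highest order at a fixed $T_c<T_H$:

$$c\,v\le n_{\max}(v)\le C\,v\qquad(v\text{ large}). \tag{38}$$

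For $n$ proportional to $v$, equations (11) and (30) show that the two pressures agree on $J_0$ up to an error exponentially small in $v$. A close overlap of a hadron gas with the plasma, such as that seen numerically in [1,10], therefore cannot by itself determine the order of the transition.

The results have three limitations. The spectra are not of the pure form $m^ae^{bm}$, since they contain additional states adapted to the plasma. We have not evaluated the thresholds $v_n$ for specific V-QCD potentials, so we do not claim that the volumes fitted in [1] already allow fourth order. In model A we have shown that $n_{\max}(v)$ diverges and grows at most as a power of $v$, but its exact rate remains open.

The theorems concern the hadron gas models and do not decide which order QCD realises. They show that, within these models, fixing the order requires an independent calculation of the intermediate mass spectrum and of the meson interactions.

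## References

[1] T. Alho, M. Järvinen, K. Kajantie, E. Kiritsis and K. Tuominen, "Quantum and stringy corrections to the equation of state of holographic QCD matter and the nature of the chiral transition," arXiv:1501.06379.

[2] M. Järvinen and E. Kiritsis, "Holographic models for QCD in the Veneziano limit," arXiv:1112.1261.

[3] T. Alho, M. Järvinen, K. Kajantie, E. Kiritsis and K. Tuominen, "On finite-temperature holographic QCD in the Veneziano limit," arXiv:1210.4516.

[4] D. H. Rischke, M. I. Gorenstein, H. Stöcker and W. Greiner, "Excluded volume effect for the nuclear matter equation of state," Z. Phys. C 51 (1991) 485.

[5] M. I. Gorenstein, M. Gaździcki and W. Greiner, "Critical line of the deconfinement phase transitions," arXiv:nucl-th/0505050.

[6] I. Zakout, C. Greiner and J. Schaffner-Bielich, "The order, shape and critical point for the quark-gluon plasma phase transition," arXiv:nucl-th/0605052.

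[7] H. J. Schnitzer, "Confinement/deconfinement transition of large N gauge theories with $N_f$ fundamentals: $N_f/N$ finite," arXiv:hep-th/0402219.

[8] H. Nishimura, R. D. Pisarski and V. V. Skokov, "Finite-temperature phase transitions of third and higher order in gauge theories at large N," arXiv:1712.04465.

[9] M. Albright, J. Kapusta and C. Young, "Matching excluded volume hadron resonance gas models and perturbative QCD to lattice calculations," arXiv:1404.7540.

[10] M. Järvinen and T. Mitra, "Quark flavors in hot and dense holographic QCD: setup and comparison to data," arXiv:2507.08087.

[11] N. Jokela, M. Järvinen, T. Mitra and A. Piispa, "The holographic QCD critical point is sensitive to quark flavors," arXiv:2609.39598.

[12] Y. Fujimoto and V. Vovchenko, "QCD thermodynamics through the crossover as a gas of confining strings with repulsive interactions," arXiv:2609.23292.

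[13] L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013), Theorem 8.1.
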